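# The Vietoris monad as a weak lifting: a proof by density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner proved that the Vietoris monad on compact Hausdorff spaces is the weak lifting of the power-set monad associated to its canonical weak distributive law over the ultrafilter monad. We give a short proof that includes the existence of the law. The canonical law is continuous for the Vietoris topology, because the ultrafilter functor sends functions to open maps. Its axioms, and the identification of the lifted topology, can therefore be checked on principal ultrafilters.

## 1. Introduction

Let $P$ be the power-set monad and $\beta$ the ultrafilter monad. The $\beta$-algebras are the compact Hausdorff spaces (Manes [9]). The hyperspace $VX$ of closed subsets (Vietoris [11]) defines a monad on these spaces (Wyler [12]). Using Böhm's weak distributive laws [3], Garner [4] showed that $V$ is the weak lifting of $P$ associated to a canonical law $\delta\colon\beta P\Rightarrow P\beta$.

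**The known proof.** The argument in [4] has three stages.

1. The law is obtained from Barr's theorem on extending functors and natural transformations to relations [2]. This needs the weak cartesianness of $\beta$ and of its multiplication, which is quoted from the literature.
2. From a quoted formula for the extension of $\beta$, the lifted algebra structure is computed on an arbitrary ultrafilter. It is $\mathbf F\mapsto\bigcap_{\mathcal A\in\mathbf F}\overline{\bigcup\mathcal A}$.
3. This set is identified with the Vietoris limit of $\mathbf F$. The identification uses that $(VX,\supseteq)$ is a continuous lattice, that its Lawson topology is the Vietoris topology, and that ultrafilters on a continuous lattice converge to their lower limits.

I know of no simpler proof in the literature. Later work, such as [1], cites [4] for the result.

**What is new.** The theorem is Garner's, and the contribution here is the proof. All three stages are replaced by one lemma (Lemma 2), whose main assertion is that $\delta$ is continuous. After that lemma, we evaluate maps only at principal ultrafilters.

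The proof uses no weak pullbacks, no extension theorem, no formula for limits in $VX$ and no continuous lattices. It does not use the general correspondence theorems for weak distributive laws. Nor does it assume that $VX$ is compact or that $V$ is a monad: both facts come out of the argument. Its only inputs are elementary topology and the standard properties of $\beta$ recalled below.

**Credit for the tools.** The Vietoris topology on arbitrary subsets, the continuity of union, and the continuity of the fibres of an open and closed map are classical; see Michael [10]. Continuous relations and open maps have been used to study weak distributive laws *on* compact Hausdorff spaces by Goy, Petrişan and Aiguier [6] and by Aristote [1]. Here these ideas are applied to the underlying law on sets.

## 2. The statement

Throughout, $S,T$ are sets and $X$ is a compact Hausdorff space. We write $f[A]$ for direct image. The unit $\nu$ of $P$ forms singletons, and its multiplication $\omega$ forms unions.

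The set $\beta S$ consists of the ultrafilters on $S$. When applied to a space, $\beta$ always acts on the underlying set. For $A\subseteq S$ put $A^\#=\{\mathcal F\in\beta S:A\in\mathcal F\}$. The unit $\eta$ sends $s$ to the principal ultrafilter $\dot s$. The action on functions and the multiplication $\mu$ are defined by

$$(\beta f)^{-1}(B^\#)=(f^{-1}B)^\#,\qquad \mu^{-1}(A^\#)=(A^\#)^\#.$$

Following Manes, we identify $X$ with the $\beta$-algebra $\xi_X\colon\beta X\to X$ that sends each ultrafilter to its limit. The next three definitions are those of [4, §§3.2, 4.1], written out.

**The canonical law.** A *weak distributive law* of $P$ over $\beta$ is a natural transformation $\delta\colon\beta P\Rightarrow P\beta$ such that

$$\delta\circ\beta\nu=\nu\beta,\qquad
\delta\circ\beta\omega=\omega\beta\circ P\delta\circ\delta P,\qquad
\delta\circ\mu P=P\mu\circ\delta\beta\circ\beta\delta .$$

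The *canonical* one is obtained by applying $\beta$ to the membership relation. Let $E=\{(A,s):s\in A\subseteq S\}$, with projections $p\colon E\to PS$ and $q\colon E\to S$. Then

$$\delta_S(\mathbf F)=\beta q\big[(\beta p)^{-1}\{\mathbf F\}\big]\qquad(\mathbf F\in\beta PS).\tag{1}$$

For now, (1) only defines a family of functions.

**Weak liftings.** A *weak lifting* of $P$ is a monad $(Q,\nu',\omega')$ on compact Hausdorff spaces, together with functions $\iota_X\colon QX\to PX$ and $\pi_X\colon PX\to QX$, natural in $X$, such that

$$\begin{gathered}
\pi\iota=1,\qquad \iota\nu'=\nu,\qquad \pi\nu=\nu',\\
\iota\omega'=\omega\circ P\iota\circ\iota_{QX},\qquad
\pi\omega=\omega'\circ\pi_{QX}\circ P\pi .
\end{gathered}\tag{2}$$

**The weak lifting associated to $\delta$.** Put

$$\sigma=P\xi_X\circ\delta_X\colon\beta PX\to PX .$$

Split the idempotent $A\mapsto\sigma(\dot A)$ of $PX$ as $\iota\pi$, through a set $QX$. The $\beta$-algebra structure of $QX$ is $\pi\circ\sigma\circ\beta\iota$. The remaining data are forced by naturality and (2):

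$$Qf=\pi\circ Pf\circ\iota,\qquad \nu'=\pi\nu,\qquad
\omega'=\pi\circ\omega\circ P\iota\circ\iota_{QX}.\tag{3}$$

Different splittings give canonically isomorphic results.

**The Vietoris topology.** For any topological space $Z$ and any $B\subseteq Z$, let

$$\Diamond B=\{A\subseteq Z:A\cap B\neq\emptyset\}.$$

Give the whole power set $PZ$ the coarsest topology in which $\Diamond B$ is open whenever $B$ is open, and closed whenever $B$ is closed. The *Vietoris hyperspace* $VX$ is the subspace of $PX$ consisting of all closed sets, including $\emptyset$.

> **Theorem (Garner).**
>
> (a) Formula (1) defines a weak distributive law of $P$ over $\beta$.
>
> (b) The associated weak lifting is the Vietoris monad. That is, $QX$ is the space $VX$, the action on maps is direct image, the unit forms singletons and the multiplication forms unions. The map $\iota$ is inclusion and $\pi$ is closure.

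## 3. The proof

### 3.1. Preliminaries

Give $\beta S$ its usual topology, with the sets $A^\#$ as a base. We use three textbook facts; for the first two see [8, Chapter 3].

- The space $\beta S$ is compact Hausdorff, and $A^\#$ is the closure of $\{\dot a:a\in A\}$. In particular, the principal ultrafilters are dense.
- The maps $\beta f$, $\mu_S$ and $\xi_X$ are continuous.
- A continuous map $g$ between compact Hausdorff spaces is closed, so $g[\overline A]=\overline{g[A]}$.

Hence every continuous $g\colon\beta S\to X$ satisfies

$$g[A^\#]=\overline{\{g(\dot a):a\in A\}}.\tag{4}$$

In particular $\beta f[A^\#]=f[A]^\#$, so **every map $\beta f$ is open as well as closed**.

**Lemma 1.** *For a continuous map $f\colon Z\to Z'$ of arbitrary spaces, the maps $Pf$, $\nu_Z$ and $\omega_Z$ are continuous. The space $VX$ is Hausdorff.*

*Proof.* Continuity follows from

$$(Pf)^{-1}(\Diamond B)=\Diamond(f^{-1}B),\qquad
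\nu^{-1}(\Diamond B)=B,\qquad
\omega^{-1}(\Diamond B)=\Diamond\Diamond B .$$

Let $C,D\in VX$ and $x\in C\setminus D$. By regularity there is an open $U\ni x$ with $\overline U\cap D=\emptyset$. Then $\Diamond U$ and the complement of $\Diamond\overline U$ are disjoint open neighbourhoods of $C$ and $D$. ∎

Call a map into $PX$ *closed-valued* if it lands in $VX$. Since $VX$ is Hausdorff, we have the following.

> **Density principle.** Two continuous closed-valued maps $\beta S\to PX$ that agree on principal ultrafilters are equal.

### 3.2. The key lemma

**Lemma 2.** *The map $\delta=\delta_S\colon\beta PS\to P\beta S$ has the following properties.*

1. *It is continuous.*
2. *If $K\subseteq\beta PS$ is closed, so is $\bigcup\delta[K]$. In particular, $\delta$ is closed-valued.*
3. *If $\mathcal A\subseteq PS$, then $\bigcup\delta[\mathcal A^\#]=(\bigcup\mathcal A)^\#$. In particular, $\delta(\dot A)=A^\#$.*

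*Proof.* By (1), for $B\subseteq\beta S$ and $K\subseteq\beta PS$,

$$\delta^{-1}(\Diamond B)=\beta p\big[(\beta q)^{-1}B\big],\qquad
\bigcup\delta[K]=\beta q\big[(\beta p)^{-1}K\big].$$

The maps $\beta p$ and $\beta q$ are continuous, open and closed. So the first set is open when $B$ is open and closed when $B$ is closed, which proves 1. The second set is closed when $K$ is closed, which proves 2. For $K=\mathcal A^\#$ it equals $q[p^{-1}\mathcal A]^\#=(\bigcup\mathcal A)^\#$, which proves 3. The particular cases are $K=\{\mathbf F\}$ and $\mathcal A=\{A\}$. ∎

### 3.3. Proof of (a)

The table lists naturality in $f\colon S\to T$ and the three axioms. Both sides of each equation are evaluated at an arbitrary principal ultrafilter, using $\delta(\dot A)=A^\#$.

| Equation | At | Left side | Right side |
|---|---|---|---|
| $\delta_T\circ\beta Pf=P\beta f\circ\delta_S$ | $\dot A$ | $f[A]^\#$ | $\beta f[A^\#]$ |
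| $\delta_S\circ\beta\nu_S=\nu_{\beta S}$ | $\dot s$ | $\{s\}^\#$ | $\{\dot s\}$ |
| $\delta_S\circ\beta\omega_S=\omega_{\beta S}\circ P\delta_S\circ\delta_{PS}$ | $\dot{\mathcal A}$ | $(\bigcup\mathcal A)^\#$ | $\bigcup\delta_S[\mathcal A^\#]$ |
| $\delta_S\circ\mu_{PS}=P\mu_S\circ\delta_{\beta S}\circ\beta\delta_S$ | $\dot{\mathbf F}$ | $\delta_S(\mathbf F)$ | $\mu_S[\delta_S(\mathbf F)^\#]$ |

The two values agree in each row. The first row is a case of (4), the second is immediate, and the third is Lemma 2(3). In the fourth, (4) shows that the right side is the closure of $\delta_S(\mathbf F)$, which is already closed.

All eight maps are continuous by Lemmas 1 and 2(1). They are also closed-valued. For the right side of the third row this is Lemma 2(2). For the others, $\delta$ and $\nu_{\beta S}$ are closed-valued, and $\beta f$ and $\mu_S$ are closed maps. The density principle now gives all four equations. ∎

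### 3.4. Proof of (b)

**The space.** By Lemmas 1 and 2, the map $\sigma=P\xi_X\circ\delta_X$ is continuous and closed-valued. By (4),

$$\sigma(\dot A)=\xi_X[A^\#]=\overline A .$$

So the idempotent to be split is closure. It splits through $VX$, with $\iota$ the inclusion and $\pi(A)=\overline A$. Moreover, the Hausdorff space $VX$ is the image of $\beta PX$ under $\sigma$, and so is compact.

Since $\sigma$ is closed-valued, $\pi\sigma$ is just $\sigma$ regarded as a map into $VX$. Thus the structure map

$$\pi\circ\sigma\circ\beta\iota\colon\beta VX\to VX$$

is continuous and sends $\dot C$ to $C$. The limit map $\xi_{VX}$ has the same two properties, so the two maps are equal by density. Hence **$QX$ is $VX$ with the Vietoris topology**.

**The monad.** Let $\mathcal A\subseteq PX$. Apply (4) to $\sigma\colon\beta PX\to VX$, then use Lemma 2(3), then apply (4) to $\xi_X$. This gives

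$$\bigcup\overline{\pi[\mathcal A]}
=\bigcup\sigma[\mathcal A^\#]
=\xi_X\Big[\bigcup\delta_X[\mathcal A^\#]\Big]
=\xi_X\Big[\big(\bigcup\mathcal A\big)^\#\Big]
=\overline{\bigcup\mathcal A},\tag{5}$$

where the first closure is taken in $VX$. In particular, the union of a closed subset of $VX$ is closed in $X$.

Singletons and continuous images of closed sets are closed too. The final closure $\pi$ in each formula of (3) therefore has no effect, and (3) gives direct image, singleton and union. These maps are continuous by Lemma 1. Being restrictions of the operations of $P$, they inherit functoriality, naturality and the monad laws.

Finally, $\iota$ is evidently natural, and $\pi$ is natural because $f[\overline A]=\overline{f[A]}$. The first four equations of (2) are immediate from the descriptions just given, and the fifth is (5). So the construction yields a weak lifting, and it is the Vietoris monad. ∎

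## 4. Two remarks on the canonical law

Neither remark is needed for the proof. They recover the other descriptions of $\delta$ given in [4].

**The extension to relations.** Let $R\subseteq S\times T$ have projections $p,q$, and let $r\colon S\to PT$ be the corresponding function. Barr's extension of $\beta$ sends $R$ to the map $\mathcal F\mapsto\beta q[(\beta p)^{-1}\{\mathcal F\}]$. By the proof of Lemma 2, this map is continuous, is closed-valued and sends $\dot s$ to $r(s)^\#$. By density it equals $\delta_T\circ\beta r$. So the weak extension determined by $\delta$ is Barr's on every relation. Barr's is the only locally monotone extension (see [7]), and Goncharov et al. [5] have recently shown that the functor $\beta$ has no other extension to relations at all.

**The explicit formula.** For $U\subseteq S$, the first identity in the proof of Lemma 2 gives $\delta^{-1}(\Diamond(U^\#))=(\Diamond U)^\#$. Since $\delta(\mathbf F)$ is closed, it follows that $\mathcal F\in\delta(\mathbf F)$ exactly when $\Diamond U\in\mathbf F$ for every $U\in\mathcal F$. A set belongs to an ultrafilter exactly when it meets every member, and $\Diamond U$ meets $\mathcal A$ exactly when $U$ meets $\bigcup\mathcal A$. Therefore

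$$\delta_S(\mathbf F)=\Big\{\mathcal F\in\beta S:\ \bigcup\mathcal A\in\mathcal F\text{ for all }\mathcal A\in\mathbf F\Big\},$$

which is the formula of [4, §5.1].
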